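\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rZ}{\widetilde{\mathbb{Z}}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}

\title{A polynomial-time calculus for suspensions}
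\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that homotopy equivalence of suspensions of connected finite simplicial complexes can be decided in polynomial time once the homological width is fixed, and that stable homotopy equivalence is fixed-parameter tractable in the dimension. Consequently, homotopy equivalence of $(n-1)$-connected $d$-dimensional complexes is decidable in polynomial time for $d\leq 2n-1$. From $d=2n$ onwards it is at least as hard as graph isomorphism. The method needs no list of homotopy types, and it applies where the classification is wild.
\end{abstract}

\maketitle

\section{Introduction}

The algorithmic study of homotopy types was begun by Brown \cite{Brown}, who computed the homotopy groups of a finite simply connected complex and decided homotopy equivalence when these groups are finite. Nabutovsky and Weinberger \cite{NW} proved that homotopy equivalence is decidable for all finite simply connected complexes, and \v{S}imkov\'a \cite{Sim1,Sim2} gave a constructive treatment that covers stable homotopy equivalence. None of these algorithms comes with a polynomial bound on its running time.

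More is known about maps. \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Sergeraert, Vok\v{r}\'inek and Wagner \cite{CKMSVW,CKMVW} showed that in the stable range the group $[X,Y]$ can be computed in polynomial time for fixed dimension. Filakovsk\'y and Vok\v{r}\'inek \cite{FV} did the same for $[\Sigma X,Y]$ with $Y$ simply connected. Knowing such a group does not tell us whether it contains an equivalence, and to our knowledge the following has remained open.

\begin{question}\label{q:main}
In these two settings, can homotopy equivalence be decided in polynomial time?
\end{question}

Following \cite{LOS}, a complex has \emph{homological width at most $k$} if there is an $n$ such that its reduced integral homology and cohomology vanish outside degrees $n,\dots,n+k$. The width is at most the dimension. Our main result answers Question \ref{q:main}, with only the width held fixed.

\begin{theorem}\label{thm:main}
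Fix $k\geq 0$. There is a deterministic polynomial-time algorithm which, given a connected finite simplicial complex $X$ of homological width at most $k$ and a simply connected finite simplicial complex $Y$, decides whether $\Sigma X\simeq Y$.
\end{theorem}

In particular it decides whether two connected complexes have homotopy equivalent suspensions, with no condition on their fundamental groups.

\begin{corollary}\label{cor:stable}
For fixed $k$, stable homotopy equivalence of finite simplicial complexes of homological width at most $k$ is decidable in polynomial time.
\end{corollary}

The degrees of these polynomials grow with $k$. For the stable problem we remove this growth, at the price of using the dimension as the parameter.

\begin{theorem}\label{thm:fpt}
There are an algorithm, a computable function $\kappa$ and an absolute constant $c$ such that stable homotopy equivalence of two simplicial complexes of dimension at most $d$, with $N$ simplices in total, is decided in time $\kappa(d)N^c$.
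\end{theorem}

This locates the boundary for highly connected complexes.

\begin{corollary}\label{cor:dichotomy}
Fix $n\geq 2$ and $d$, and consider homotopy equivalence of $(n-1)$-connected simplicial complexes of dimension at most $d$.
\begin{enumerate}
\item If $d\leq 2n-1$, it is decidable in polynomial time, with an exponent independent of $n$ and $d$.
\item If $d\geq 2n$, graph isomorphism reduces to it in polynomial time.
\end{enumerate}
\end{corollary}

Stable homotopy types of width at most $3$ were listed by Baues and Hennes \cite{BH}, extending work of Whitehead and Chang. Lobb, Orson and Sch\"utz \cite{LOS} gave a procedure which brings a framed flow category of such a width into the form of that list. From width $4$ onwards the classification problem is wild (see \cite{Drozd}), so no comparable list can be expected.

\subsection{A rough idea of the algorithm}
Our scheme resembles the calculus of \cite{LOS}. There, handle slides and cancellations first put the chain complex into Smith normal form. The higher moduli spaces are then treated in order of dimension. Since the positive stable stems are finite, torsion at large primes splits off. What remains is a matrix problem, whose orbits are listed by further handle slides.

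The listing is where width $3$ is needed, and we do without it. We record which changes of basis can be carried through all the higher data, and then search among them for an invertible one. We store the higher data in a nilpotent quotient of a loop group, since this has a convenient finite encoding. The abelianization plays the part of the $0$-dimensional moduli spaces, and deeper commutators play the part of the higher ones.

For Theorem \ref{thm:fpt} we use a device that resembles the cancellation of \cite{LOS} run backwards. We pass to an equivalent complex in which every cell has boundedly many neighbours.

\subsection{Realizable homomorphisms}
The object that we compute is the following.

\begin{definition}
Let $L(X,Y)\subset\Hom(\rH_*(X),\rH_{*+1}(Y))$ be the group of graded homomorphisms induced by pointed maps $\Sigma X\to Y$.
\end{definition}

If $X$ is connected and $Y$ is simply connected, Whitehead's theorem says that $\Sigma X\simeq Y$ exactly when $L(X,Y)$ contains an isomorphism. This cannot be tested one prime at a time, as a classical example shows \cite{Freyd}.

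\begin{example}\label{ex:nu}
Let $\nu$ generate the stable stem $\pi_3^{s}\cong\Z/24$, and put $C_t=S^n\cup_{t\nu}e^{n+4}$ with $n$ large. There is a map $C_1\to C_5$ of degree $a$ on the bottom cell and $b$ on the top cell exactly when $a\equiv 5b \pmod{24}$. At every prime some such map is a local equivalence. None has $a,b\in\{\pm1\}$. We return to this in Example \ref{ex:nu2}.
\end{example}

\subsection{Plan of the paper}
Section \ref{sec:loop} recalls loop groups and their nilpotent quotients. In Section \ref{sec:calculus} we compute $L(X,Y)$, and show that the self-maps of $\Sigma X$ realize all multiples of a fixed integer. Section \ref{sec:matrix} solves the resulting matrix problem.

Sections \ref{sec:trees} and \ref{sec:finite} are needed only for Theorem \ref{thm:fpt}. The first builds a small Spanier--Whitehead dual, and the second computes spherical cohomology classes using a finite group.

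The results above are proved in Section \ref{sec:proof}. Section \ref{sec:aspects} discusses a wild example and the limits of the method.

\section{Loop groups and nilpotent quotients}\label{sec:loop}

Simplicial complexes are non-empty and are given by a list of all their simplices. If there are $N$ of these then $2^{\dim}\leq N$. We order the vertices and choose a base vertex, so as to obtain pointed simplicial sets. Hermite and Smith normal forms of integer matrices can be computed in polynomial time \cite{KB}. We use this freely to compute homology groups, kernels and membership in subgroups.

\subsection{Simplicial groups}
Our references here are \cite{Kan,May}. Let $X$ be a finite pointed simplicial set and $\Phi$ a simplicial group. The pointed simplicial maps $X\to\Phi$ form a group $\Map(X,\Phi)$, and they represent every pointed homotopy class. Such a map is a tuple $(g_\sigma)$ with $g_\sigma\in\Phi_{\dim\sigma}$, indexed by the non-degenerate simplices other than the base point, and satisfying
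\begin{equation}\label{eq:faces}
d_i g_\sigma=g_{d_i\sigma}\qquad\text{for all $\sigma$ and $i$.}
\end{equation}
Here $g$ is $1$ at the base point and is extended to degenerate simplices by the degeneracy operators. Each side of \eqref{eq:faces} is a homomorphic function of the tuple.

If $K\subset\Phi$ is a normal simplicial subgroup, then $\Phi\to\Phi/K$ is a principal $K$-bundle. A map $X\to\Phi/K$ lifts to $\Phi$ if and only if the classifying map $X\to\Wbar K$ of the pulled back bundle is null-homotopic.

Given a connected complex $Y$, collapse a spanning tree and form Kan's loop group $GY\simeq\Omega Y$. In degree $m$ it has a generator $\bar y$ for each $(m+1)$-simplex $y$, subject only to $\overline{s_0z}=1$, and
\[
d_0\bar y=\overline{d_1y}\,(\overline{d_0y})^{-1},\qquad d_i\bar y=\overline{d_{i+1}y}\quad(i>0),\qquad s_i\bar y=\overline{s_{i+1}y}.
\]
It is a free simplicial group, and $\pi_i(GY^{\ab})\cong\rH_{i+1}(Y)$. A map $g\colon X\to GY$ is adjoint to a map $\Sigma X\to Y$. The effect of the latter on homology is the effect on homotopy groups of the linear extension $\rZ X\to GY^{\ab}$ of $g$, where $\rZ X$ is the reduced free abelian group on $X$.

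The same holds for Milnor's model $FX\simeq\Omega\Sigma X$. This is the free group on the simplices of $X$, with the base point set equal to $1$, and $FX^{\ab}=\rZ X$.

Write $\Gamma_s$ for the lower central series, with $\Gamma_1$ the whole group.

\begin{theorem}[Curtis \cite{Curtis}]\label{thm:curtis}
If $\Phi$ is a $j$-connected free simplicial group with $j\geq0$, then $\Gamma_s\Phi$ is $(j+\lceil\log_2s\rceil)$-connected.
\end{theorem}

\begin{corollary}\label{cor:curtis}
Let $\Phi$ be an $(n-1)$-connected free simplicial group with $n\geq1$. Suppose that $H^i(X;\Z)=0$ for $i>n+k$, and put $r=2^k$. Then $\Map(X,\Phi)\to\Map(X,\Phi/\Gamma_{r+1}\Phi)$ is surjective.
\end{corollary}

\begin{proof}
The space $\Wbar\Gamma_{r+1}\Phi$ is $(n+k)$-connected. Since $X$ is finite, $H^i(X;\pi)=0$ for all $i>n+k$ and all abelian groups $\pi$. By obstruction theory every map from $X$ to this space is null-homotopic.
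\end{proof}

\subsection{Free nilpotent groups}\label{sec:nilp}
Let $P$ be the free nilpotent group of class $r$ on a finite set of generators $y$. We need two classical descriptions of it.

The first is the \emph{Magnus expansion} \cite[Chapter 5]{MKS}. The assignment $y\mapsto 1+\xi_y$ embeds $P$ in the ring of non-commutative integer polynomials in the $\xi_y$, truncated above degree $r$. An element lies in $\Gamma_sP$ exactly when its expansion has no terms of degrees $1,\dots,s-1$. For $s\leq r$, the term of degree $s$ identifies $\Gamma_sP/\Gamma_{s+1}P$ with the group $\cL_s$ of Lie elements in $\cT_s=(P^{\ab})^{\otimes s}$. The group $\cL_s$ is a direct summand of $\cT_s$. Left-normed bracketing is a natural map $\cT_s\to\cL_s$, and it restricts to multiplication by $s$ on $\cL_s$.

We store elements of $P$ as Magnus expansions. Homomorphisms act by substitution, and powers are given by
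\begin{equation}\label{eq:binomial}
(1+u)^a=\sum_{i=0}^r\binom{a}{i}u^i\qquad(a\in\Z).
\end{equation}

The second description uses the Mal'cev completion $P_\Q$ \cite{Hall}. The logarithm identifies $P_\Q$, naturally in $P$, with a nilpotent Lie algebra over $\Q$. Each $g\in P_\Q$ is uniquely an ordered product $\prod_b b^{t_b}$ over the basic commutators $b$ of weight at most $r$, with $t_b\in\Q$. The $t_b$ are rational polynomial functions of $\log g$, and $g\in P$ if and only if they are all integers.

\section{A calculus of realizable homomorphisms}\label{sec:calculus}

We impose the equations \eqref{eq:faces} one commutator weight at a time. Each stage is the following linear problem.

\begin{lemma}\label{lem:kernel}
Fix $r$. Let $g_1,\dots,g_t$ generate a subgroup $S$ of a finite product of free nilpotent groups of class $r$, and let $e\colon S\to\Z^u$ be a homomorphism. From the $g_i$ and the $e(g_i)$ one can compute generators of $\ker e$ in polynomial time.
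\end{lemma}

\begin{proof}
The kernel contains $[S,S]$. Since $S$ has class at most $r$, the group $[S,S]$ is generated by the left-normed commutators of weights $2,\dots,r$ in the $g_i$. Modulo $[S,S]$, the kernel is generated by the products $g_1^{a_1}\cdots g_t^{a_t}$, as $a$ runs through a basis of the lattice $\{a\in\Z^t\mid\sum a_ie(g_i)=0\}$.

There are polynomially many of these elements. By \eqref{eq:binomial}, their Magnus coefficients are polynomials of bounded degree, with polynomially many terms, in the $a_i$ and the coefficients of the $g_i$. So they can be computed in polynomial time.
\end{proof}

\begin{proposition}\label{prop:compute}
Fix $k$. Let $X$ and $Y$ be as in Theorem \ref{thm:main}, with $\rH_*(X)\cong\rH_{*+1}(Y)$. Then generators of $L(X,Y)$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Choose $n\geq1$ so that the reduced homology and cohomology of $X$ lie in degrees $n,\dots,n+k$. By the Hurewicz theorem $Y$ is $n$-connected, so $GY$ is $(n-1)$-connected. Put $r=2^k$ and $P=GY/\Gamma_{r+1}GY$. By Corollary \ref{cor:curtis}, $L(X,Y)$ is the image of the homomorphism
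\[
\Map(X,P)\longrightarrow\Hom(\rH_*(X),\pi_*P^{\ab}).
\]
It therefore suffices to compute generators of $\Map(X,P)$.

Let $N$ be the number of simplices in the input. We use $P_m$ only for $m\leq\dim X+1$, and then its rank is at most $2^{m+1}N\leq4N^2$. So Magnus expansions have polynomially many coefficients.

Let $S_0=\prod_\sigma P_{\dim\sigma}$ be the group of all tuples, with its standard generators. Let $S_s\subset S_0$ be the subgroup of tuples satisfying \eqref{eq:faces} modulo $\Gamma_{s+1}$. Thus $S_r=\Map(X,P)$. For $g\in S_{s-1}$ put
\[
e_s(g)=\big(d_ig_\sigma\cdot g_{d_i\sigma}^{-1}\big)_{\sigma,i}\in\prod_{\sigma,i}\Gamma_sP_{\dim\sigma-1}/\Gamma_{s+1}P_{\dim\sigma-1}.
\]
This is a homomorphism, because $\Gamma_s/\Gamma_{s+1}$ is central modulo $\Gamma_{s+1}$. Its value is an integer vector read off from Magnus coefficients of degree $s$, and its kernel is $S_s$. Now apply Lemma \ref{lem:kernel} $r$ times. Since $r$ is fixed, the total time is polynomial.
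\end{proof}

Our next aim is the counterpart of the splitting of large primes in \cite{LOS}. We cannot appeal to the finiteness of the stable stems, since we are not in the stable range. Instead we use the fact that the structure maps of $FX$ send each generator to a generator or to $1$.

\begin{lemma}\label{lem:section}
For each $r$ there is an integer $M\geq2$ with the following property. For a finite pointed set $U$, let $P(U)$ be the free nilpotent group of class $r$ on $U$, with the base point set equal to $1$. Then there is a natural pointed map $\theta\colon\rZ U\to P(U)$ whose composite with abelianization is multiplication by $M$.
\end{lemma}

\begin{proof}
For $a=\sum a_yy\in\rZ U$ put $\eta(a)=\exp(\sum a_y\log y)\in P(U)_\Q$. This is natural for pointed maps of $U$, and it abelianizes to $a$. We need an $M$, independent of $U$, such that $\theta(a)=\eta(Ma)$ always lies in $P(U)$.

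Suppose first that there are at most $r$ generators. The coordinates $t_b(\eta(a))$ are then finitely many rational polynomials in the $a_y$, with no constant term. Take $M$ to be a common denominator of their coefficients.

In general, let $b$ be a basic commutator of weight at most $r$. Consider the retraction that kills the generators not occurring in $b$. It kills every basic commutator involving one of them, and it takes the others to a system of basic commutators for its image, in the same order. So it preserves the coordinate $t_b$. By naturality and the first case, $t_b(\eta(Ma))\in\Z$.
\end{proof}

\begin{proposition}\label{prop:denominator}
For each $k$ there is an $M\geq 2$ such that, for every connected $X$ of homological width at most $k$, the ring $L(X,\Sigma X)$ contains $M\End(\rH_*(X))$.
\end{proposition}

\begin{proof}
Take $r=2^k$ and $M$ as in Lemma \ref{lem:section}. A graded endomorphism $h$ of $\rH_*(X)$ is induced by a chain map, because the chain complex is free. By the Dold--Kan correspondence it is induced by the linear extension of a pointed simplicial map $a\colon X\to\rZ X$. Naturality makes $\theta\circ a\colon X\to FX/\Gamma_{r+1}FX$ a simplicial map, and its abelianization is $Ma$.

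If the homology of $X$ lies in degrees $n,\dots,n+k$, with $n\geq 1$, then $FX\simeq\Omega\Sigma X$ is $(n-1)$-connected. By Corollary \ref{cor:curtis} our map lifts to $FX$. The adjoint $\Sigma X\to\Sigma X$ induces $Mh$.
\end{proof}

\section{The matrix problem}\label{sec:matrix}

In this section $H$ and $H'$ are finitely generated graded abelian groups supported in $k+1$ degrees, and homomorphisms preserve degree. We fix $M\geq2$.

\begin{definition}
A subgroup $L\subset\Hom(H,H')$ is \emph{$M$-admissible} if, for every isomorphism $f_0\in L$, the group $f_0^{-1}L$ is a subring of $\End(H)$ containing $M\End(H)$.
\end{definition}

A subgroup containing no isomorphism is automatically admissible.

An endomorphism $f$ of $H$ acts on the torsion-free quotient in each degree. Write $\det f\in(\Z/M)^{k+1}$ for the list of its determinants there, reduced modulo $M$. The next lemma uses elementary matrices, the algebraic counterpart of handle slides. The use of determinants to pass from local to integral equivalence goes back to Zabrodsky \cite{Zab}; see also \cite{McG}.

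\begin{lemma}\label{lem:slides}
The coset $f+M\End(H)$ contains an automorphism if and only if $f$ is invertible on $H/MH$ and $\det f\in\{\pm1\}^{k+1}$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. For the converse, work in one degree and write the group as $\Z^b\oplus A\oplus B$. Here $|A|$ divides a power of $M$, and $|B|$ is prime to $M$. Then $f$ is block triangular, and it suffices to make its three diagonal blocks invertible.

The map $f$ preserves the subgroup $A/MA$ of $H/MH$ and is injective on it, hence onto. By Nakayama's lemma $f$ maps $A$ onto $A$, so this block is already invertible. Since $M\End(B)=\End(B)$, we may replace the block on $B$ by the identity.

Finally, $SL_b(\Z/M)$ is generated by elementary matrices. So the block on $\Z^b$ is congruent modulo $M$ to a product of elementary matrices and possibly one change of sign. This product lies in $GL_b(\Z)$.
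\end{proof}

We use three known deterministic algorithms. Each runs in time polynomial in the prime $p$ and in the dimensions involved.
\begin{enumerate}
\item[(A1)] Given two modules over a finite-dimensional $\F_p$-algebra, decide whether they are isomorphic, and if so find an isomorphism \cite{CIK,BL}.
\item[(A2)] Given a finite-dimensional $\F_p$-algebra, find its radical, and an explicit isomorphism of the quotient with a product of matrix algebras over finite fields \cite{Ronyai}.
\item[(A3)] Given a finite extension field of $\F_p$, list a set of elements that includes a generator of its multiplicative group \cite{Shoup}.
\end{enumerate}

\begin{lemma}\label{lem:units}
Let $R$ be a finite ring with $MR=0$, given by an additive presentation and structure constants. Generators of $R^\times$ can be found in time polynomial in $M$ and the size of the input.
\end{lemma}

\begin{proof}
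Splitting $R$ into its primary parts, we may assume that it has $p$-power order. Its radical $J$ is the preimage of the radical of $R/pR$. So (A2) gives $J$ and an isomorphism $R/J\cong\prod M_{n_i}(\F_{q_i})$.

The group $GL_{n_i}(\F_{q_i})$ is generated by the elementary matrices whose off-diagonal entry runs through an $\F_p$-basis, together with the matrices $\operatorname{diag}(\gamma,1,\dots,1)$ for the non-zero $\gamma$ supplied by (A3). Any lifts of these to $R$ are units. The kernel of $R^\times\to(R/J)^\times$ is $1+J$, and $(1+J^i)/(1+J^{i+1})\cong J^i/J^{i+1}$. So $1+J$ is generated by the elements $1+x$, where $x$ runs through additive generators of each power of $J$. At most $\log_2|R|$ of these powers are non-zero.
\end{proof}

\begin{proposition}\label{prop:matrix}
Given $H$, $H'$ and generators of an $M$-admissible subgroup $L\subset\Hom(H,H')$, one can decide whether $L$ contains an isomorphism. The running time is bounded by a computable function of $k$ and $M$ times a fixed polynomial in the size of the input.
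\end{proposition}

\begin{proof}
We describe the algorithm in three steps. Whenever it stops early it answers no, and we check that it cannot stop early if $L$ contains an isomorphism $f_0$.

\emph{Step 1.} Put $H$ and $H'$ in Smith normal form, and stop if they differ. Otherwise identify them, and stop unless $M\End(H)\subset L$. This inclusion holds if $f_0$ exists, by admissibility. From now on, Lemma \ref{lem:slides} says that we are looking for an element of $L$ which is invertible on $H/MH$ and has determinants $\pm1$.

\emph{Step 2.} For each prime $p\mid M$, let $L_p$ be the image of $L$ in $\End(H/pH)$. Compute by linear algebra the algebra
\[
R_p=\{u\in\End(H/pH)\mid L_pu\subset L_p\}.
\]
Use (A1) to look for an isomorphism of right $R_p$-modules $R_p\to L_p$, and let $f_p$ be the image of $1$. Stop if there is no such isomorphism, or if $f_p$ is not invertible.

Suppose that $f_0$ exists. Then $f_0^{-1}L_p$ is a ring, so it is contained in $R_p$. Also $f_0R_p\subset L_p$. Hence $L_p=f_0R_p$ is free of rank one. Any generator is $f_0$ times a unit, and so is invertible. Thus we do not stop.

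By the Chinese remainder theorem, find $f\in L$ reducing to $f_p$ for every $p\mid M$. It is invertible on $H/MH$.

\emph{Step 3.} Let $\bar L$ be the image of $L$ in $\End(H/MH)$, and put $R=f^{-1}\bar L$. Stop unless $R$ is closed under multiplication.

Suppose that $f_0$ exists. Then $R_0=f_0^{-1}\bar L$ is a finite ring, and $f=f_0u$ on $H/MH$ for some $u\in R_0$. Since $u$ is invertible as an endomorphism and has finite order, it is a unit of $R_0$. So $R=u^{-1}R_0=R_0$, and again we do not stop.

The invertible elements of $\bar L$ are now exactly the $fu$ with $u\in R^\times$. The elements of $\bar L$ preserve the image of the torsion subgroup in $H/MH$. So does $f^{-1}$, which is a power of $f$ there. Hence $\det$ is defined on $R$, and gives a homomorphism
\[
\det\colon R^\times\longrightarrow((\Z/M)^\times)^{k+1}.
\]
Find generators of $R^\times$ by Lemma \ref{lem:units}. List the subgroup $\Delta$ generated by their determinants, which has at most $M^{k+1}$ elements. Answer yes if and only if $(\det f)\Delta$ meets $\{\pm1\}^{k+1}$. This answer is correct by Step 1.
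\end{proof}

\begin{example}\label{ex:nu2}
In Example \ref{ex:nu} we may take $M=24$ and $f=(5,1)$. The ring $R$ consists of the pairs $(a,a)$, and $(5a,a)$ never lies in $\{\pm1\}^2$ modulo $24$. So the algorithm answers no in Step 3.

Now wedge both spaces with $S^n$. The map of degree $5$ on both $n$-cells and degree $1$ on the top cell has determinants $(25,1)\equiv(1,1)$. So the answer becomes yes, and we recover the familiar equivalence $C_1\vee S^n\simeq C_5\vee S^n$.
\end{example}

\section{Trees and duals}\label{sec:trees}

The exponent in Proposition \ref{prop:compute} depends on $k$ because $GY$ has many generators. For the stable problem we can move $Y$ into the source by duality, which leaves a fixed sphere as the target. For this we need a small dual of $Y$. The difficulty is that one vertex of $Y$ may lie in many simplices, so we first replace such branching by binary trees.

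From now on $\kappa(d)$ denotes a computable function of $d$, which may change from line to line. We assume $d\geq1$.

\begin{construction}\label{con:trees}
Let $Y$ have dimension at most $d$ and at most $N$ simplices. Replace it by its barycentric subdivision. This has at most $N$ vertices and $\kappa(d)N$ simplices. Its vertices are coloured $0,\dots,d$, and each simplex has at most one vertex of each colour.

Let $\ell\geq1$ be minimal with $2^\ell\geq N$, and let $T$ be the complete rooted binary tree of depth $\ell$. For each colour, identify the vertices of that colour with distinct leaves of $T$. For a simplex $\sigma$, let $I_i(\sigma)\subset T$ be the path from the root to the vertex of $\sigma$ of colour $i$. If there is no such vertex, let $I_i(\sigma)$ be the root. Put
\[
E=\bigcup_\sigma I_0(\sigma)\times\dots\times I_d(\sigma)\subset T^{d+1},
\]
and let $Y'\subset E$ be the subcomplex of points having some coordinate equal to a leaf.
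\end{construction}

\begin{lemma}\label{lem:trees}
The complex $Y'$ is homotopy equivalent to $Y$, and has at most $\kappa(d)N^2$ cells.
\end{lemma}

\begin{proof}
For a vertex $v$ of colour $i$, let $E_v=\{x\in E\mid x_i=v\}$. These subcomplexes cover $Y'$. A point of $\prod_j I_j(\sigma)$ can lie in $E_v$ only if $v\in\sigma$. It follows that $\bigcap_{v\in\tau}E_v$ is non-empty exactly when $\tau$ is a simplex.

Each such intersection is contractible. Indeed, sliding the unconstrained coordinates to the root preserves every product $\prod_j I_j(\sigma)$. So the nerve theorem gives $Y'\simeq Y$.

Each product has at most $(2\ell+1)^{d+1}$ cells, and this is at most $\kappa(d)N$ because $\ell\leq\log_2N+1$.
\end{proof}

\begin{proposition}\label{prop:dual}
Put $m=2d+2$. One can construct a pointed simplicial set $Y^*$ of dimension at most $m$, with at most $\kappa(d)N^2$ non-degenerate simplices, which is Spanier--Whitehead $m$-dual to $Y_+$. The time taken is $\kappa(d)$ times a fixed polynomial in $N$.
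\end{proposition}

\begin{proof}
Draw $T$ in the plane, and let $D$ be the mapping cylinder of the walk $S^1\to T$ around it. This is a disc with $T$ in its interior. It is a regular cell complex, with one square on each side of each edge of $T$. The vertices of $T$ have valence at most $3$, so each cell of $D$ is a face of boundedly many cells. Hence $D^{d+1}$ is a regular cell structure on an $m$-ball, with $Y'$ as a subcomplex of its interior, and each of its cells is a face of at most $\kappa(d)$ cells.

Let $B$ be the nerve of the face poset of $D^{d+1}$. Let $C\subset B$ be the nerve of the subposet of cells not in $Y'$, and put $Y^*=B/C$. Since $C$ is a deformation retract of $D^{d+1}\setminus Y'$, excision identifies $Y^*$ up to homotopy with the mapping cone of $\R^m\setminus Y'\to\R^m$. This cone is $m$-dual to $Y'_+$ \cite{DP}.

Apart from the base point, the non-degenerate simplices of $Y^*$ are the chains of cells whose smallest member lies in $Y'$. There are at most $\kappa(d)$ of them for each cell of $Y'$. They can be listed, with their faces, without constructing the rest of $B$.
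\end{proof}

\section{Finite quotients}\label{sec:finite}

Keep $m=2d+2$, and put $r=2^d$. Let $S^m=\Delta^m/\partial\Delta^m$ and $P=FS^m/\Gamma_{r+1}FS^m$. Throughout this section, $Z$ is a finite pointed simplicial set of dimension at most $m+d$. Pointed maps $Z\to P^{\ab}=\rZ S^m$ are the same as normalized integral $m$-cocycles on $Z$. We want to know which of them lift to $P$.

Iterating Lemma \ref{lem:kernel} would enlarge the integers at each stage, by an amount depending on $Z$. To avoid this we pass to a finite quotient of $P$.

\begin{definition}
For $q\geq1$, let $V(q)\subset P$ be the normal simplicial subgroup of elements whose Magnus expansion is $1$ modulo $q$. For $1\leq s\leq r$, let $A(q,s)\subset\cL_s$ be the image of $V(q)\cap\Gamma_sP$.
\end{definition}

Here $\cL_s$ and $\cT_s$ are the simplicial abelian groups given by applying Section \ref{sec:nilp} in each degree. We have
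\begin{equation}\label{eq:sandwich}
q\,r!\,\cL_s\subset A(q,s)\subset q\cL_s.
\end{equation}
The first inclusion follows from \eqref{eq:binomial}, since $q$ divides $\binom{q\,r!}{i}$ for $1\leq i\leq r$. The second holds because $\cL_s$ is a direct summand of $\cT_s$ in each degree.

Put $q_s=(r!)^{2(r+1-s)}$ for $1\leq s\leq r+1$, and $Q=q_1$. The group $P/V(Q)$ is finite in each degree. The linear Magnus term maps it to $P^{\ab}/Q$.

\begin{lemma}\label{lem:finite}
A cocycle $a\colon Z\to P^{\ab}$ lifts to $P$ if and only if its reduction modulo $Q$ lifts to $P/V(Q)$.
\end{lemma}

\begin{proof}
Necessity is clear. For the converse, put $P^{(s)}=P/(V(q_s)\cap\Gamma_sP)$, so that $P^{(r+1)}=P$. We construct maps $g_s\colon Z\to P^{(s)}$ with abelianization $a$, for $s=2,\dots,r+1$.

Let $g_1\colon Z\to P/V(Q)$ lift the reduction of $a$. The group $P^{(2)}$ is the fibre product of $P/V(q_2)$ and $P^{\ab}$ over $P^{\ab}/A(q_2,1)$. By \eqref{eq:sandwich} we have $QP^{\ab}\subset A(q_2,1)$. So the image of $g_1$ in $P/V(q_2)$, together with $a$, defines $g_2$.

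Suppose that we have $g_s$ with $2\leq s\leq r$. Consider the map of principal bundles
\[
\begin{array}{ccc}
P/(V(q_s)\cap\Gamma_{s+1}P)&\longrightarrow&P^{(s+1)}\\
\downarrow&&\downarrow\\
P^{(s)}&\longrightarrow&P/(V(q_{s+1})\cap\Gamma_sP).
\end{array}
\]
The structure groups are $A(q_s,s)$ on the left and $A(q_{s+1},s)$ on the right. Compose $g_s$ with the bottom arrow. The obstruction to lifting this composite to $P^{(s+1)}$ lies in the image of
\begin{equation}\label{eq:obstruction}
[Z,\Wbar A(q_s,s)]\longrightarrow[Z,\Wbar A(q_{s+1},s)].
\end{equation}
By \eqref{eq:sandwich}, the inclusion of structure groups factors as
\[
A(q_s,s)\subset q_s\cL_s\subset q_{s+1}r!\,\cL_s\subset A(q_{s+1},s).
\]
The middle inclusion is isomorphic to multiplication by $r!$ on $\cL_s$. Since $s$ divides $r!$, it factors through $\cT_s$.

Now $\cT_s=\rZ[(S^m)^{\wedge s}]$ is a $K(\Z,sm)$. Therefore $[Z,\Wbar\cT_s]=H^{sm+1}(Z;\Z)$, which vanishes because $\dim Z\leq 2m$. So \eqref{eq:obstruction} is zero, and a lift $g_{s+1}$ exists. All four groups in the square map compatibly to $P^{\ab}$, so $g_{s+1}$ abelianizes to $a$.
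\end{proof}

Call a class in $\rH^m(Z;\Z)$ \emph{spherical} if it is pulled back from the fundamental class by a stable map $Z\to S^m$.

\begin{proposition}\label{prop:spherical}
Every multiple of $Q$ in $\rH^m(Z;\Z)$ is spherical. Cocycles generating the group of spherical classes can be computed in time $\kappa(d)$ times a fixed polynomial in the number of non-degenerate simplices of $Z$.
\end{proposition}

\begin{proof}
By Freudenthal's theorem, every stable map $Z\to S^m$ is represented by a map $Z\to FS^m$. By Corollary \ref{cor:curtis}, the spherical classes are then the classes of the cocycles that lift to $P$. Lemma \ref{lem:finite} gives the first claim. It also reduces the second, by integer linear algebra, to computing generators of $\Map(Z,G)$, where $G=P/V(Q)$.

For $j\leq m+d$ the group $G_j$ has order at most $\kappa(d)$. We tabulate these groups and their structure maps. The group $\prod_\sigma G_{\dim\sigma}$ of tuples acts faithfully, by left multiplication, on the disjoint union of its factors. For each equation \eqref{eq:faces}, adjoin a further copy of $G_{\dim\sigma-1}$, on which the tuple $g$ acts by
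\[
x\longmapsto d_ig_\sigma\cdot x\cdot g_{d_i\sigma}^{-1}.
\]
The equation holds exactly when $g$ fixes the point $1$ of this copy.

So $\Map(Z,G)$ is a pointwise stabilizer in a permutation group, whose degree is at most $\kappa(d)$ times the number of non-degenerate simplices. Generators of a pointwise stabilizer can be computed in time polynomial in the degree and the number of given generators \cite{FHL}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Each of the two theorems is proved by computing a group of realizable homomorphisms and handing it to Proposition \ref{prop:matrix}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Answer no unless $\rH_*(X)\cong\rH_{*+1}(Y)$. Otherwise compute $L=L(X,Y)$ by Proposition \ref{prop:compute}. Both $\Sigma X$ and $Y$ are simply connected, so they are homotopy equivalent exactly when $L$ contains an isomorphism.

If $f_0\in L$ is an isomorphism, it is induced by a homotopy equivalence. Hence $f_0^{-1}L=L(X,\Sigma X)$. This is a ring, and it contains $M\End(\rH_*(X))$ for the constant $M$ of Proposition \ref{prop:denominator}. So $L$ is $M$-admissible, and Proposition \ref{prop:matrix} completes the proof.
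\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
We may assume that $X$ and $Y$ have isomorphic homology. The spaces $\Sigma^{k+2}X$ and $\Sigma^{k+2}Y$ are simply connected. For some $n\geq k+2$ they are therefore equivalent to CW complexes whose cells of positive dimension lie in dimensions $n,\dots,n+k$. As $n+k\leq2n-2$, they are homotopy equivalent if and only if they are stably homotopy equivalent. Apply Theorem \ref{thm:main} to $\Sigma^{k+1}X$ and $\Sigma^{k+2}Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpt}]
We first note that $X$ and $Y$ are stably equivalent if and only if $X_+$ and $Y_+$ are. Stably, $X_+$ is the wedge of one copy of $S^0$ for each component with a spectrum $X^{>0}$ whose homology lies in positive degrees. The space $X$ is stably the same wedge with one sphere fewer. An equivalence $X_+\simeq Y_+$ shows that the numbers of components agree. It also induces a map $X^{>0}\to Y^{>0}$ which is an isomorphism on homology. So $X$ and $Y$ are stably equivalent, and the converse is clear.

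Construct $Y^*$ by Proposition \ref{prop:dual}, and put $Z=X_+\wedge Y^*$. This has dimension at most $m+d$, and at most $\kappa(d)N^3$ non-degenerate simplices. Put $H_i=H_i(X)$ and $H'_i=\rH^{m-i}(Y^*)$. The slant product is a homomorphism
\[
\rH^m(Z;\Z)\longrightarrow\Hom(H,H'),
\]
and it is surjective because the chain complexes involved are free. Let $L$ be the image of the spherical classes. We compute generators of $L$ by Proposition \ref{prop:spherical}, evaluating slant products with the shuffle map.

Duality identifies stable maps $Z\to S^m$ with stable maps $X_+\to Y_+$, and $H'$ with $H_*(Y)$. Under these identifications, $L$ is the group of homomorphisms induced by stable maps $X_+\to Y_+$. The algorithm does not need to compute the identifications. It follows that $X_+$ and $Y_+$ are stably equivalent exactly when $L$ contains an isomorphism.

If $f_0$ is such an isomorphism, then $f_0^{-1}L$ is the ring induced by the stable self-maps of $X_+$. By Proposition \ref{prop:spherical}, $L$ contains $Q\Hom(H,H')$. So $L$ is $Q$-admissible, and we apply Proposition \ref{prop:matrix} with $k=d$ and $M=Q$. Every step takes time $\kappa(d)$ times a fixed polynomial in $N$.
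\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
Suppose that $d\leq2n-1$. By Freudenthal's theorem every stable map $X\to Y$ is represented by a map. By Whitehead's theorem a stable equivalence is then represented by a homotopy equivalence. So (1) follows from Theorem \ref{thm:fpt}.

For (2), let $\Lambda$ be a graph with vertex set $U$. Let $X_\Lambda\subset(S^n)^U$ be the union of the coordinate spheres $S^n_u$ and the products $S^n_u\times S^n_v$ for the edges $uv$. It is $(n-1)$-connected, has dimension at most $2n$, and has an evident triangulation of polynomial size. Isomorphic graphs give homeomorphic spaces.

The converse is a form of the rigidity of graph algebras \cite{KMNR}. We include the short argument by conjugacy of tori, which is used for monomial algebras in \cite{Gub}. Take coefficients in $\overline{\F}_2$. Then $H_n(X_\Lambda)$ has basis $U$, and the image of the coproduct $H_{2n}\to H_n\otimes H_n$ is
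\[
W_\Lambda=\operatorname{span}\{u\otimes v+v\otimes u\mid uv\text{ is an edge}\}.
\]
A homotopy equivalence $X_\Lambda\simeq X_{\Lambda'}$ gives a linear isomorphism $\phi$ of the groups $H_n$ that carries $W_\Lambda$ to $W_{\Lambda'}$.

The stabilizer of $W_{\Lambda'}$ is a linear algebraic group. It contains the diagonal torus of $\Lambda'$, and also the conjugate by $\phi$ of the diagonal torus of $\Lambda$. Both are maximal tori, so they are conjugate in the stabilizer. After composing $\phi$ with an element of the stabilizer, we may assume that it carries one diagonal torus to the other. Then $\phi$ is a monomial matrix, and its underlying permutation is an isomorphism $\Lambda\cong\Lambda'$.
\end{proof}

\section{Algorithmic aspects and a wild family}\label{sec:aspects}

In width $3$, the cyclic words of \cite{BH,LOS} carry a single matrix up to similarity, and this can be put in a canonical form. In larger widths several matrices occur at once. The following example shows why a module isomorphism test appears in Proposition \ref{prop:matrix}.

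\begin{example}
Let $\theta_1,\theta_2,\theta_3$ be a basis of the stable stem $\pi_9^s\cong(\Z/2)^3$. Given $b\times b$ matrices $A$ and $B$ over $\F_2$, and $n$ large, let $X_{A,B}$ be the mapping cone of
\[
I\theta_1+A\theta_2+B\theta_3\colon\bigvee_{b}S^{n+9}\longrightarrow\bigvee_{b}S^n.
\]
A pair of integer matrices $(f_n,f_{n+10})$ is induced by a map $X_{A,B}\to X_{A',B'}$ exactly when, modulo $2$,
\[
f_n=f_{n+10},\qquad f_nA=A'f_n,\qquad f_nB=B'f_n.
\]
We may take $M=2$, so the determinant condition is vacuous. The two spaces are therefore equivalent if and only if the pairs $(A,B)$ and $(A',B')$ are simultaneously conjugate. Classifying such pairs is the standard wild problem, but Step 2 compares two given pairs in polynomial time.
\end{example}

\begin{remark}
The algorithms are not designed for practical use. The exponent in Theorem \ref{thm:main} and the function $\kappa$ in Theorem \ref{thm:fpt} both grow very quickly. They decide whether an equivalence exists, but do not produce one as a simplicial map. We do not know whether the exponent in Theorem \ref{thm:main} can be made independent of $k$.
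\end{remark}

\end{document}
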